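\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cohom}[3]{\mathrm{h}_{#1}(#2,#3)}

\title{Cohom Functors and Frobenius Morphisms of Corings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Two functors form a \emph{Frobenius pair} if each is left adjoint to
the other, and they are then called \emph{Frobenius functors}. The
terminology reflects a theorem of K.~Morita
\cite[Theorem 5.1]{Morita}, which recognizes the Frobenius ring
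extensions $A\to B$ by this property of $-\otimes_AB$. Its counterpart
for coalgebras over a field is due to F.~Casta\~no Iglesias,
J.~G\'omez-Torrecillas and C.~N\u{a}st\u{a}sescu
\cite[Theorem 3.5]{CGN}.

Both results are contained in the main theorem of
M.~Zarouali-Darkaoui's paper \cite[Theorem 4.1]{Z}; see also the
earlier joint version \cite{GZ} and the thesis \cite[\S 2.3]{Zthesis}.
Consider a morphism from an $A$-coring $\fC$ to a $B$-coring $\fD$,
with ${}_A\fC$ and ${}_B\fD$ flat. The theorem says that
$F=-\otimes_AB:\cM^{\fC}\to\cM^{\fD}$ is Frobenius exactly when
$\fC\otimes_AB$ is a quasi-finite injector whose cohom functor $h$
satisfies $h(\fD)\simeq B\otimes_A\fC$ as bicomodules. For coseparable
corings the injector condition is superfluous. A quasi-Frobenius
analogue was later given in \cite[Theorem 7.1]{CNV}. For $A=B$, and
under a purity hypothesis, M.~Iovanov \cite{Iovanov} found a different
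criterion by computing all possible units and counits.

The proof in \cite{Z} goes through cotensor products. It rewrites $F$
as a cotensor functor, takes a second cotensor functor as right adjoint
of $F$ from \cite[Proposition 5.4]{G}, and rewrites $h$ as a third one
by a theorem of Eilenberg--Watts type
\cite[Theorem 2.3, Corollary 2.5]{Z}. The three are then compared
through \cite[Proposition 4.2]{G} and
\cite[Propositions 2.7 and 2.9]{Z}.

In this note we replace that chain by one short proposition, used
twice. It says which functors are right adjoint to a given cohom
functor. Applied to $h$, it gives $h\dashv F$. But \emph{$F$ is itself
a cohom functor}, that of $B\otimes_A\fC$, so the same proposition
decides when $F\dashv h$. No cotensor product is formed and no right
adjoint is constructed, and so no question of purity arises. In fact we
obtain a criterion for arbitrary corings (Theorem \ref{general}).
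Flatness serves only to restate one of its conditions in terms of
injectors.

The ingredients are classical. Cohom functors go back to M.~Takeuchi
\cite{Takeuchi}. The ``if'' half of our proposition is the equalizer
argument of E.~Dubuc \cite{Dubuc}, found also in
\cite[Proposition 4.2]{G} and \cite[Proposition 1.3]{G2}. That
$B\otimes_A\fC$ is quasi-finite, with module-valued cohom functor
$-\otimes_AB$, is an example in \cite[Section 4]{G}. Our contribution
is to state the criterion as an equivalence and to draw both
adjunctions from it. Apart from the definitions and elementary facts on
comodules and adjoint functors, we prove everything we use.

Section \ref{notations} sets up the notions occurring in the theorem.
Section \ref{adjoints} contains the proposition, and Section
\ref{induction} the proof of the theorem. In Section \ref{pairs}, which
is not needed for that proof, we deduce from the same proposition the
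general description of Frobenius pairs in \cite[Theorem 2.10]{Z}.

\section{Basic notations}\label{notations}

We fix corings $\fC$ and $\fD$ over unital rings $A$ and $B$; see
\cite{BW} for the definitions. No flatness is assumed unless it is
stated. Functors are additive, $L\dashv K$ means that $L$ is left
adjoint to $K$, and \emph{an unadorned $\otimes$ means $\otimes_A$}.
Coactions are written $\rho$ on the right and $\lambda$ on the left,
and sums are omitted in Sweedler's notation. In the category
$\cM^{\fC}$ of right comodules, coproducts and cokernels are those of
the underlying modules. If ${}_A\fC$ is flat, the same holds for
kernels, and $\cM^{\fC}$ is abelian.

For $M\in\cM^{\fC}$ and $W\in\cM_A$ there is a natural bijection
\begin{equation}\label{cofree}
\Hom_A(M,W)\simeq\Hom_{\fC}(M,W\otimes\fC),\qquad
g\mapsto\tilde g=(g\otimes\fC)\rho_M,
\end{equation}
whose inverse is composition with $W\otimes\epsilon$. An $A$-linear map
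$g:M\to M'$ between comodules is colinear if and only if
$\tilde g=\rho_{M'}g$.

\paragraph{Standard equalizers.}
A \emph{fork} consists of maps $e:P\to Q$ and $p,q:Q\to R$ with
$pe=qe$. It is \emph{split} by $s:Q\to P$ and $t:R\to Q$ if $se=1$,
$tp=1$ and $tq=es$. A split fork is an equalizer, and so is its image
under any functor. A fork of comodules that splits as a fork of modules
is an equalizer of comodules. Indeed, a colinear map equalizing $p$ and
$q$ equals $ev$ for a unique linear $v$, and $v$ is colinear because
$e\otimes\fC$ is injective. In particular, every comodule $M$ has its
\emph{standard equalizer}
\[
M\xrightarrow{\ \rho_M\ }M\otimes\fC
\ \overset{M\otimes\Delta}{\underset{\rho_M\otimes\fC}{\rightrightarrows}}\
M\otimes\fC\otimes\fC,
\]
split in $\cM_A$ by $M\otimes\epsilon$ and $M\otimes\fC\otimes\epsilon$.

\paragraph{The bicomodule $K(\fC)$.}
Let $K:\cM^{\fC}\to\cM^{\fD}$ be a functor and put $Y=K(\fC)$. An
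element $w$ of a right $A$-module $W$ gives a colinear map
$l_w:\fC\to W\otimes\fC$, $c\mapsto w\otimes c$. The maps $K(l_a)$,
$a\in A$, make $Y$ a left $A$-module, and
\[
\Upsilon_W:W\otimes Y\to K(W\otimes\fC),\qquad
w\otimes y\mapsto K(l_w)(y),
\]
is $\fD$-colinear and natural in $W$. We call $K$ \emph{compatible} if
every $\Upsilon_W$ is bijective. This holds if $K$ preserves coproducts
and cokernels, by Watts' argument: $\Upsilon_A$ is bijective, and $W$
is a cokernel of a map of free modules.

For compatible $K$ we identify $K(W\otimes\fC)$ with $W\otimes Y$ and
put $\lambda_Y=K(\Delta):Y\to\fC\otimes Y$. Then, for $A$-linear $f$,
\begin{equation}\label{K}
K(f\otimes\fC)=f\otimes Y,\qquad K(W\otimes\Delta)=W\otimes\lambda_Y.
\end{equation}
The first formula is the naturality of $\Upsilon$. The second follows
on applying $K$ to $(W\otimes\Delta)l_w=(l_w\otimes\fC)\Delta$. By
\eqref{K}, $K$ turns the coring axioms for $\fC$ into the axioms of a
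$\fC$-$\fD$-bicomodule for $Y$. This is the structure used in
\cite{G,Z}, since a natural transformation out of $-\otimes Y$ is
determined by its value at $A$. Isomorphic functors give isomorphic
bicomodules, by naturality with respect to the maps $l_w$ and $\Delta$.

\paragraph{Cohom functors.}
Let $X$ be a $\fC$-$\fD$-bicomodule. One calls $X$ (as a right
$\fD$-comodule) an \emph{injector} if $-\otimes X:\cM_A\to\cM^{\fD}$
sends injectives to injectives, and \emph{quasi-finite} if this functor
has a left adjoint $h=\cohom{\fD}{X}{-}$. In the latter case we write
the adjunction, with unit $\eta$, as
\[
\Phi:\Hom_A(hN,W)\simeq\Hom_{\fD}(N,W\otimes X),\qquad
\Phi(g)=(g\otimes X)\eta_N.
\]
The coaction of $hN$ is the unique $A$-linear map
$\rho_{hN}:hN\to hN\otimes\fC$ with
\begin{equation}\label{coaction}
(\rho_{hN}\otimes X)\eta_N=(hN\otimes\lambda_X)\eta_N.
\end{equation}
It is natural in $N$, and $\Phi$ reduces its comodule axioms to those
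of $\lambda_X$. From now on we regard $h$ as a functor
$\cM^{\fD}\to\cM^{\fC}$, the \emph{cohom functor} of $X$. It preserves
coproducts and cokernels, because it does so as a functor to $\cM_A$.
Hence $h$ is compatible and $h(\fD)$ is a $\fD$-$\fC$-bicomodule.
Composing \eqref{coaction} with $g\otimes\fC\otimes X$ gives
\begin{equation}\label{key}
\Phi(\tilde g)=(W\otimes\lambda_X)\Phi(g)
\qquad\text{for all }g\in\Hom_A(hN,W).
\end{equation}

\section{Right adjoints of cohom functors}\label{adjoints}

\begin{proposition}\label{criterion}
Let $X$ be a quasi-finite $\fC$-$\fD$-bicomodule with cohom functor
$h$, and let $K:\cM^{\fC}\to\cM^{\fD}$ be compatible. Then $h\dashv K$
if and only if $K(\fC)\simeq X$ as bicomodules and $K$ preserves
standard equalizers.
\end{proposition}

\begin{proof}
Assume the two conditions. By \eqref{K}, $KM$ is, naturally in $M$, the
equalizer in $\cM^{\fD}$ of
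\begin{equation}\label{pair}
M\otimes\lambda_X,\ \rho_M\otimes X:\
M\otimes X\rightrightarrows M\otimes\fC\otimes X.
\end{equation}
For an $A$-linear map $g:hN\to M$ we have
\[
\Phi(\tilde g)=(M\otimes\lambda_X)\Phi(g),\qquad
\Phi(\rho_Mg)=(\rho_M\otimes X)\Phi(g).
\]
So $g$ is colinear if and only if $\Phi(g)$ equalizes \eqref{pair}.
Thus $\Phi$ induces a natural bijection
$\Hom_{\fC}(hN,M)\simeq\Hom_{\fD}(N,KM)$.

Conversely, let $h\dashv K$ with unit $u$. As a right adjoint, $K$
preserves equalizers. Put $Y=K(\fC)$. Together with \eqref{cofree}, the
adjunction gives a natural bijection
\[
\Psi:\Hom_A(hN,W)\simeq\Hom_{\fD}(N,W\otimes Y),\qquad
\Psi(g)=K(\tilde g)u_N.
\]
Since $\tilde g$ is colinear,
$\tilde{\tilde g}=(W\otimes\Delta)\tilde g$, and \eqref{K} gives
$\Psi(\tilde g)=(W\otimes\lambda_Y)\Psi(g)$. By Yoneda's lemma,
$\Psi\Phi^{-1}$ is composition with an isomorphism of $\fD$-comodules
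$\theta_W:W\otimes X\to W\otimes Y$, natural in $W$. Naturality for the
maps $A\to W$ shows that $\theta=\theta_A$ is left $A$-linear and that
$\theta_W=W\otimes\theta$. Choose $g:hX\to A$ with $\Phi(g)=1_X$, so
that $\Psi(g)=\theta$. Then, by \eqref{key},
\[
\lambda_Y\theta=\Psi(\tilde g)=(\fC\otimes\theta)\Phi(\tilde g)
=(\fC\otimes\theta)\lambda_X.
\]
Hence $\theta:X\to Y$ is an isomorphism of bicomodules.
\end{proof}

\begin{corollary}\label{left}
A compatible functor $K:\cM^{\fC}\to\cM^{\fD}$ has a left adjoint if
and only if it preserves standard equalizers and $K(\fC)$ is
quasi-finite. The left adjoint is then $\cohom{\fD}{K(\fC)}{-}$.
\end{corollary}

\begin{proof}
If $L\dashv K$, then $K$ preserves equalizers, and $K(\fC)$ is
quasi-finite because
$\Hom_{\fD}(N,W\otimes K(\fC))\simeq\Hom_{\fC}(LN,W\otimes\fC)
\simeq\Hom_A(LN,W)$. The rest is Proposition \ref{criterion}.
\end{proof}

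Two well-known facts relate standard equalizers to the hypotheses of
\cite{Z}. The retraction used for the second is that of
\cite[Theorem 3.5]{Brz}.

\begin{lemma}\label{standard}
\begin{enumerate}[(1)]
\item If ${}_A\fC$ and ${}_B\fD$ are flat, a quasi-finite
$\fC$-$\fD$-bicomodule $X$ is an injector if and only if its cohom
functor $h$ is exact.
\item If $\fD$ is coseparable, that is, if $\Delta_{\fD}$ has a
bicolinear retraction $\pi$, then every functor defined on $\cM^{\fD}$
preserves standard equalizers.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Hom_{\fD}(-,E\otimes X)\simeq\Hom_A(h(-),E)$, and a
sequence of $A$-modules is exact if and only if $\Hom_A(-,E)$ makes it
exact for every injective $E$.

(2) Put $\delta=\epsilon\pi$. Then $\delta\Delta=\epsilon$, and
bicolinearity of $\pi$ gives
\[
d_{(1)}\delta(d_{(2)}\otimes_Bd')=\pi(d\otimes_Bd')
=\delta(d\otimes_Bd'_{(1)})d'_{(2)}.
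\]
Hence $s_N:N\otimes_B\fD\to N$,
$n\otimes_Bd\mapsto n_{(0)}\delta(n_{(1)}\otimes_Bd)$, is a colinear
retraction of $\rho_N$, natural in $N$. So $t=s_{N\otimes_B\fD}$
satisfies $t(N\otimes_B\Delta)=1$ and
$t(\rho_N\otimes_B\fD)=\rho_Ns_N$. Thus the standard equalizer of $N$
splits in $\cM^{\fD}$.
\end{proof}

\section{Application to induction functors}\label{induction}

Let $(\varphi,\alpha):\fC\to\fD$ be a morphism of corings. Thus
$\alpha:A\to B$ is a ring map and $\varphi:\fC\to\fD$ is an
$A$-bimodule map with $\epsilon\varphi=\alpha\epsilon$ and
$\Delta\varphi(c)=\varphi(c_{(1)})\otimes_B\varphi(c_{(2)})$. The
induction functor $F:\cM^{\fC}\to\cM^{\fD}$ is given by
\[
FM=M\otimes B,\qquad
\rho_{FM}(m\otimes b)=(m_{(0)}\otimes1)\otimes_B\varphi(m_{(1)})b.
\]
It is compatible, by associativity of the tensor product, and $F(\fC)$
is the bicomodule $X=\fC\otimes B$ with left coaction
$\Delta\otimes B$. The $\fD$-$\fC$-bicomodule $\Lambda=B\otimes\fC$ has
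right coaction $B\otimes\Delta$ and left coaction
\[
\lambda_\Lambda(b\otimes c)=b\varphi(c_{(1)})\otimes_B(1\otimes c_{(2)}).
\]

\begin{theorem}\label{general}
For any morphism of corings, $F$ is Frobenius if and only if $X$ is
quasi-finite, its cohom functor $h$ preserves standard equalizers, and
$h(\fD)\simeq\Lambda$ as bicomodules.
\end{theorem}

\begin{proof}
The functor $F$ takes a fork that splits in $\cM_A$ to one that splits
in $\cM_B$, so it preserves standard equalizers. By Corollary
\ref{left}, it has a left adjoint if and only if $X$ is quasi-finite,
and that adjoint is $h$. Therefore $F$ is Frobenius if and only if $X$
is quasi-finite and $F\dashv h$.

Next, $F$ is the cohom functor of $\Lambda$. Indeed, for $V\in\cM_B$ we
have $V\otimes\fC\simeq V\otimes_B\Lambda$, so \eqref{cofree} gives an
adjunction
\[
\Hom_B(FM,V)\simeq\Hom_A(M,V)\simeq\Hom_{\fC}(M,V\otimes_B\Lambda).
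\]
Its unit sends $m$ to $(m_{(0)}\otimes1)\otimes_B(1\otimes m_{(1)})$.
Both $\rho_{FM}\otimes_B\Lambda$ and $FM\otimes_B\lambda_\Lambda$ take
this element to
\[
(m_{(0)}\otimes1)\otimes_B\varphi(m_{(1)})\otimes_B(1\otimes m_{(2)}),
\]
so $\rho_{FM}$ is the coaction prescribed by \eqref{coaction}.

Now apply Proposition \ref{criterion}, with the two corings
interchanged, to the bicomodule $\Lambda$ and the compatible functor
$K=h$. It says that $F\dashv h$ if and only if $h(\fD)\simeq\Lambda$ as
bicomodules and $h$ preserves standard equalizers.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1]{Z}}]\label{main}
If ${}_A\fC$ and ${}_B\fD$ are flat, the following are equivalent:
\begin{enumerate}[(a)]
\item $-\otimes_AB:\cM^{\fC}\to\cM^{\fD}$ is Frobenius;
\item $\fC\otimes_AB$ is a quasi-finite injector as a right
$\fD$-comodule, and
$\cohom{\fD}{\fC\otimes_AB}{\fD}\simeq B\otimes_A\fC$ as
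$\fD$-$\fC$-bicomodules.
\end{enumerate}
If $\fD$ is coseparable (in particular, if both corings are), the
equivalence also holds without the injector condition.
\end{theorem}

\begin{proof}
In view of Theorem \ref{general}, only the injector condition needs
attention. Under (a), $h$ has adjoints on both sides, so it is exact
and $X$ is an injector by Lemma \ref{standard}(1). Under (b), $h$ is
exact by the same lemma, so it preserves equalizers. If $\fD$ is
coseparable, $h$ preserves standard equalizers in any case, by Lemma
\ref{standard}(2).
\end{proof}

The proof of the last assertion uses neither flatness nor any
hypothesis on $\fC$. Coseparability of $\fC$ alone would not be enough.

\begin{example}
Let $A=B=\fC=k$ be a field, let $\fD$ be the dual coalgebra of
$R=k[t]/(t^2)$, and let $\varphi(1)$ be its only grouplike element.
Then $\fD$-comodules are $R$-modules, $X=k$, and $hN=N/tN$. As
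$\fD\simeq R$ as an $R$-module, $h(\fD)$ has dimension one. It is
therefore isomorphic to $\Lambda$, the only one-dimensional bicomodule.
But $h$ sends the inclusion $tR\subset R$ to zero, while $h(tR)\neq0$.
So $h$ is not exact, and $F$ is not Frobenius.
\end{example}

\section{Application to Frobenius pairs}\label{pairs}

In this section ${}_A\fC$ and ${}_B\fD$ are flat, $X$ is any
$\fC$-$\fD$-bicomodule and $\Lambda$ is any $\fD$-$\fC$-bicomodule.
Their cohom functors, when they exist, are written $h_X$ and
$h_\Lambda$. The cotensor product $M\square_{\fC}X$ is by definition
the equalizer of \eqref{pair}. Hence the first half of the proof of
Proposition \ref{criterion} shows that
\begin{equation}\label{cotensor}
h_X\dashv-\square_{\fC}X,\qquad h_\Lambda\dashv-\square_{\fD}\Lambda.
\end{equation}
For $M=W\otimes\fC$, the map $W\otimes\lambda_X$ and the pair
\eqref{pair} form a fork, split by $W\otimes\epsilon\otimes X$ and
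$W\otimes\epsilon\otimes\fC\otimes X$. So
$W\otimes\lambda_X:W\otimes X\to(W\otimes\fC)\square_{\fC}X$ is
bijective. Once $\fC\square_{\fC}X$ is identified with $X$ in this way,
this bijection is $\Upsilon_W$. Thus $-\square_{\fC}X$ is compatible
and, by coassociativity of $\lambda_X$, its value at $\fC$ is $X$ as a
bicomodule. The same applies to $\Lambda$.

\begin{theorem}[{\cite[Theorem 2.10]{Z}}]
The following are equivalent:
\begin{enumerate}[(i)]
\item $-\square_{\fC}X$ and $-\square_{\fD}\Lambda$ form a Frobenius
pair;
\item $-\square_{\fC}X$ is Frobenius and $h_X(\fD)\simeq\Lambda$ as
bicomodules;
\item some Frobenius pair $K:\cM^{\fC}\rightleftarrows\cM^{\fD}:L$ has
$K(\fC)\simeq X$ and $L(\fD)\simeq\Lambda$ as
bicomodules;\footnote{In \cite{Z} the letters $X$ and $\Lambda$ are
interchanged in this item, an evident misprint.}
\item $X$ and $\Lambda$ are quasi-finite injectors, with
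$h_X(\fD)\simeq\Lambda$ and $h_\Lambda(\fC)\simeq X$ as bicomodules;
\item $X$ and $\Lambda$ are quasi-finite, with
$h_X\simeq-\square_{\fD}\Lambda$ and $h_\Lambda\simeq-\square_{\fC}X$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)\Rightarrow(iii)$ If $-\square_{\fC}X$ is Frobenius,
then by Corollary \ref{left} the functor $h_X$ exists and forms a
Frobenius pair with it. Under (i) it follows that
$h_X\simeq-\square_{\fD}\Lambda$, whence $h_X(\fD)\simeq\Lambda$. Under
(ii) this pair is the one required in (iii).

$(iii)\Rightarrow(iv)$ Having adjoints on both sides, $K$ and $L$ are
compatible and exact. By Corollary \ref{left}, $X$ and $\Lambda$ are
quasi-finite, $L\simeq h_X$ and $K\simeq h_\Lambda$. Now use Lemma
\ref{standard}(1).

$(iv)\Rightarrow(v)$ The functor $h_X$ is compatible and exact, and
$h_X(\fD)\simeq\Lambda$. By Proposition \ref{criterion} it is right
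adjoint to $h_\Lambda$, so $h_X\simeq-\square_{\fD}\Lambda$ by
\eqref{cotensor}. The other isomorphism follows by symmetry.

$(v)\Rightarrow(i)$ This is \eqref{cotensor}.
\end{proof}

\end{document}
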